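# Gram determinants, semisimplicity and decomposition matrices of the Kádár–Martin–Yu algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebra $J_{l,n}(\delta)$ spanned by the Brauer diagrams of left-height at most $l$ is known to be generically semisimple. We give a product formula for the Gram determinant of every standard module, and decide semisimplicity for all $l,n,\delta$ over every field. Over $\mathbb C$ we determine the decomposition matrices for all $n$ and all $\delta$ outside an explicit set of integers in $[-2l,l]$. For $l=0$ we determine them for all $\delta$.

## 1 Introduction

The complex decomposition matrices of the Temperley–Lieb (TL) and Brauer algebras are known, and all their entries are $0$ or $1$ [Ma1, Ma2]. Kádár, Martin and Yu [KMY] introduced algebras $J_{l,n}(\delta)$ lying between the two, with TL at $l=-1$. They constructed standard modules, found the branching rules, and proved that each $J_{l,n}(\delta)$ is semisimple over $\mathbb C$ for all but finitely many $\delta$. They left open which values these are, and what happens at them.

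Alraddadi and Parker [AP] showed that these values are real. The closest earlier work is that of Morris and Martin [MM]. They proved that the Gram determinants of the standard modules with one cup follow Chebyshev recursions. This reduces those determinants to three polynomials for each partition of $l+2$, which they computed in a range of examples. They also studied the roots and the resulting maps into one-cup modules, and gave data suggesting that the same polynomials control all the other determinants.

Here we find all the determinants in closed form, and go on to the decomposition matrices. The first step uses Markov trace weights, as in Wenzl's work on the Brauer algebra [Wen]. The corresponding TL and Brauer determinants are in [Wes, RS2], and the Brauer semisimplicity criterion is in [Ru, RS1]. The second step treats restriction as an action of the TL category, a viewpoint due to Etingof and Ostrik [EO, Os].

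Section 2 collects what we need from [KMY]. Sections 3, 4 and 5 treat determinants, semisimplicity and decomposition matrices in turn. Section 6 says what remains open.

### 1.1 Notations for the Rollet graph

**(1.1)** Fix $l\ge0$ and put $m=l+2$. The *Rollet graph* $\mathsf R$ has vertices $x=(p,\lambda)$ with $p\geq 0$ and $\lambda\vdash\min(p,m)$. We call $|x|=p$ the *degree*, and write just $\lambda$ when $p\le m$. For $p\ge m$ put $x+j=(p+j,\lambda)$. The vertices $\lambda+j$ with $j\ge0$ form the *arm* of $\lambda\vdash m$.

Write $x\lessdot z$ if either $|x|<m$ and $z$ is $x$ with one box added, or $|x|\ge m$ and $z=x+1$. These pairs are the edges of $\mathsf R$. Write $\sim$ for adjacency and $A$ for the adjacency operator. Let $w^n_x$ be the number of walks of length $n$ from $\emptyset$ to $x$.

**(1.2)** For $|\lambda|\le m$ let $P_\lambda$ be the El Samra–King polynomial [EK]:

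$$
P_\lambda(t)=\prod_{(i,j)\in\lambda}\frac{t+c_{ij}}{h_{ij}},\qquad
c_{ij}=\begin{cases}\lambda_i+\lambda_j-i-j& i\le j,\\ i+j-2-\lambda'_i-\lambda'_j& i>j,\end{cases}
$$

where $h_{ij}$ is the hook length. Extend this along the arms by

$$
P_{x+1}=tP_x-\sum_{y\lessdot x}P_y\qquad(|x|\ge m).
$$

Then $P_x$ has degree $|x|$. Write $\hat P_x$ for its monic multiple.

**(1.3)** Define Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{j+1}=tU_j-U_{j-1}$. Define $C_j(z+z^{-1})=z^j+z^{-j}$ for $j\ge1$, and put $C_0=1$.

### 1.2 Overview of the results

Call $x$ a *wall* if $P_x(\delta)=0$. Theorem (3.4) writes each Gram determinant as a product of ratios $\hat P_z/\hat P_x$. This leads to the criterion (4.1), of which the following is the main case.

*For $\delta\in\mathbb C^\times$, the algebra $J_{l,n}(\delta)$ is semisimple if and only if there is no wall of degree less than $n$.*

Let $\mathcal Z_l$ be the set of roots of the $P_\lambda$ with $|\lambda|<m$. By (1.2),

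$$0\in\mathcal Z_l\subseteq\{-2l,\dots,l\}.$$

Theorem (5.10) gives the decomposition matrix for every $\delta\in\mathbb C\setminus\mathcal Z_l$. If $\delta$ is not a root of any $U_j$, it reads as follows.

*Each arm has at most one wall $v$. The column of the simple module labelled $v+j$ is $C_j(A)v$, and every other column is a column of the identity matrix.*

In contrast with the TL and Brauer cases, the entries grow exponentially (5.12).

## 2 Definitions and recollections

**(2.1)** Let $\mathcal J(n,n')$ be the span of the Brauer diagrams of left-height at most $l$ with $n$ northern and $n'$ southern points. By [KMY, Theorem 3.4] these spaces form a subcategory $\mathcal J$ of the Brauer category. It contains the TL category, and is closed under the flip $*$ and under $a\mapsto a\otimes1$.

Put $J_n=J_{l,n}=\mathcal J(n,n)$. For $n\le m$ this is the Brauer algebra. By [KMY, §4.1], a diagram with $p$ propagating lines factors in $\mathcal J$ through the object $p$, and the permutation diagrams in $J_p$ form the group $S_{\min(p,m)}$.

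**(2.2)** We treat all $n$ at once. A *module* $M$ is a sequence of finite-dimensional spaces $M_n$ with an action $\mathcal J(n,n')\otimes M_{n'}\to M_n$. Its dual $M^*$ is defined degreewise, using $*$.

For $x=(p,\lambda)$, the *standard module* $\Delta(x)$ has components

$$
\Delta^n_x=\big(\mathcal J(n,p)/\langle\text{diagrams with fewer than $p$ propagating lines}\rangle\big)\otimes_{S_{\min(p,m)}}S^\lambda ,
$$

where $S^\lambda$ is the Specht module. These are the standard $J_n$-modules of [KMY, §4.4], and they are defined over any ground ring. The space $\Delta^n_x$ has rank $w^n_x$. It has a *diagram basis*, consisting of half-diagrams tensored with a basis of $S^\lambda$. The form on $S^\lambda$ extends to a contravariant form on $\Delta(x)$.

The algebra $J_n$ is cellular with these cell modules (see [AP]). Over a field it is therefore semisimple exactly when all the forms on the $\Delta^n_x$ are non-degenerate [GL, (3.8)].

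**(2.3)** Over a field of characteristic zero we have the following routine consequences.

(a) If $M$ vanishes in degrees below $|x|$, every symmetric group map $S^\lambda\to M_{|x|}$ extends uniquely to $\Delta(x)\to M$.

(b) A proper submodule of $\Delta(x)$ vanishes in degree $|x|$, and so lies in the radical of the form. The quotients $L(x)=\Delta(x)/\mathrm{rad}$ are self-dual, and are all the simple modules. A map $\Delta(x)\to\Delta(y)^*$ is zero unless $x=y$, in which case it is a multiple of the form. In particular a self-dual quotient of $\Delta(x)$ is $0$ or $L(x)$.

(c) By (a), a finite $\Delta$-filtration can be reordered to refine the canonical filtration by the submodules generated in degrees $\le p$, whose layers are then direct sums of standard modules. Hence direct summands of $\Delta$-filtered modules are $\Delta$-filtered.

(d) For each $n$, a module $M$ has a finite filtration whose factors are simple or vanish in degrees $\le n$. So the multiplicities $[M:L(x)]$ are finite. We write $[M]=\sum_x[M:L(x)]\,[x]$, a formal sum. If $L(x)_n\ne0$, it is a simple $J_n$-module and $[M_n:L(x)_n]=[M:L(x)]$. We have $L(x)_n\neq0$ whenever $n-|x|\in2\mathbb N_0$, except when $\delta=0$, $x=\emptyset$ and $n>0$.

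The decomposition matrix of each $J_n$ is thus a submatrix of $([\Delta(y):L(x)])_{y,x}$.

### 2.1 The restriction functor

**(2.4)** Define $(FM)_n=M_{n+1}$, with $a$ acting as $a\otimes1$. The functor $F$ is exact, commutes with duality, and acts on the classes $[M]$.

A TL diagram $b$ gives a natural transformation between powers of $F$, acting in degree $n$ as $1_n\otimes b$. In particular the cup $u\in\mathcal J(2,0)$ and the cap $u^*$ give $\eta:1\to F^2$ and $\varepsilon:F^2\to1$. These make $F$ self-adjoint, and $\varepsilon\eta=\delta$.

The *mates* of $f:FM\to N$ and $g:N\to FM$ are $f^\vee=F(f)\eta$ and $g^\vee=\varepsilon F(g)$. Taking mates is an involution. The *partial trace* of $h\in\operatorname{End}(FM)$ is $\operatorname{ptr}(h)=\varepsilon F(h)\eta$. Thus

$$
\operatorname{ptr}(gf)=g^\vee f^\vee. \tag{1}
$$

**(2.5)** Over a $\mathbb Q$-algebra, [KMY, Proposition 5.3] gives exact sequences

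$$
0\to\bigoplus_{y\lessdot x}\Delta(y)\to F\Delta(x)\to\bigoplus_{z\gtrdot x}\Delta(z)\to0. \tag{2}
$$

The submodule is spanned by the diagrams whose last northern point is propagating. The quotient map bends that point down to the southern edge. Both maps commute with all diagrams of $\mathcal J$, and their matrices in the diagram bases do not involve $\delta$.

For an edge $e=(x\lessdot z)$, write $\pi_e:F\Delta(x)\to\Delta(z)$ and $\iota_e:\Delta(x)\to F\Delta(z)$ for the component maps. By (2.3)(a), $\operatorname{Hom}(\Delta(x),F\Delta(z))$ has rank one. We may therefore normalise so that $\iota_e=\pi_e^\vee$.

## 3 Gram determinants of $J_{l,n}$

**(3.1)** Work over $\mathbb R[t]\subset K=\mathbb R(t)$, with $\delta=t$ and with orthonormal bases of the Specht modules. Let $G^n_x$ be the Gram determinant of $\Delta^n_x$, taken to be $1$ if this space is zero.

Two half-diagrams with $c$ cups close up into $c$ loops only if they are equal. So the Gram matrix is $t^cI$ plus lower terms. Hence $G^n_x$ is monic, and $J_n$ is split semisimple over $K$.

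The submodules $\Delta(y)$ in (2) are mutually orthogonal. Looking in lowest degree, we see that the form of $F\Delta(x)$ restricts on each to a positive constant times its own form. Over $K$ we thus get an orthogonal decomposition $F\Delta(x)=\bigoplus_{y\sim x}\Delta(y)$. Call its remaining projections and inclusions $\rho_e$ and $\sigma_e$, so that

$$
1_{F\Delta(x)}=\sum_{e=(y\lessdot x)}\iota_e\rho_e+\sum_{e=(x\lessdot z)}\sigma_e\pi_e. \tag{3}
$$

### 3.1 Weights of the Markov trace

For a diagram $a\in J_n$, let $\operatorname{tr}(a)$ be $t$ raised to the number of loops in the closure of $a$. This defines a trace on $J_n$.

**(3.2) Lemma.** *Over $K$, a primitive idempotent $f\in J_n$ belonging to $\Delta^n_x$ has trace $P_x$.*

*Proof.* The idempotent $t^{-1}f\otimes uu^*$ has the same trace as $f$, and the same rank on each $\Delta(y)$. So $\tau_x=\operatorname{tr}(f)$ does not depend on $n$. For $|x|\le m$ we may therefore compute it in the Brauer algebra, where $\tau_x=P_x$ is Wenzl's theorem [Wen, §3].

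By (2), $f\otimes1$ has rank one on $\Delta^{n+1}_y$ if $y\sim x$, and rank zero otherwise. Hence $t\tau_x=\sum_{y\sim x}\tau_y$. This is the recursion in (1.2). $\square$

**(3.3) Lemma.** *For $e=(x\lessdot z)$ we have $P_x\sigma_e^\vee=P_z\rho_e$. Moreover there is a real constant $\kappa_e>0$ such that*

$$\langle\sigma_ea,\sigma_eb\rangle=\kappa_e\frac{P_z}{P_x}\langle a,b\rangle .$$

*Proof.* Let $p=|x|$, and let $Z\in J_{p+1}$ be the central idempotent belonging to $z$. The projection $\sigma_e\pi_e$ acts on $(F\Delta(x))_{p+1}$ as $Z$. So $\omega=\operatorname{ptr}(\sigma_e\pi_e)$ is the scalar by which

$$Z'=(1_p\otimes u^*)(Z\otimes1)(1_p\otimes u)$$

acts on $\Delta^p_x$. The element $Z'$ is central in $J_p$. For $f\in J_p$ as in (3.2),

$$\omega P_x=\operatorname{tr}(fZ')=\operatorname{tr}((f\otimes1)Z)=P_z.$$

By (1), $\sigma_e^\vee\iota_e=P_z/P_x$. Since $\sigma^\vee_e$ is a multiple of $\rho_e$, the first claim follows.

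The form $\langle\sigma_e-,\sigma_e-\rangle$ is a multiple of the form on $\Delta(z)$. For a real unit vector $s\in\Delta^p_x$ we have

$$\omega=\langle\eta s,\sigma_e\pi_e\eta s\rangle=\langle\sigma_e\iota_es,\sigma_e\iota_es\rangle .$$

Here $\iota_es\in\Delta_z^{p+1}$ is a non-zero real vector, which gives the second claim. $\square$

**(3.4) Theorem.** *For all $l$, $n$ and $x$,*

$$
G^{n+1}_x=\prod_{y\sim x}G^n_y\ \prod_{z\gtrdot x}\big(\hat P_z/\hat P_x\big)^{w^n_z}. \tag{4}
$$

*Consequently*

$$
G^n_x=\prod_\gamma\ \prod_{i\,:\,\gamma_i\gtrdot\gamma_{i+1}}\frac{\hat P_{\gamma_i}}{\hat P_{\gamma_{i+1}}}, \tag{5}
$$

*where $\gamma=(\gamma_0,\dots,\gamma_n)$ runs over the walks on $\mathsf R$ from $\emptyset$ to $x$.*

*Proof.* Take the bases of the submodules in (2), together with lifts of the bases of the quotients. This is an $\mathbb R[t]$-basis of $\Delta^{n+1}_x$, so it computes $G^{n+1}_x$ up to a constant.

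Replacing each lift of a vector $b$ by $\sigma_eb$ is a unitriangular change of basis over $K$. So (3.1) and (3.3) give (4) up to a constant. The constant is $1$ because every polynomial in (4) is monic. Iterating (4) gives (5). $\square$

For example, with $l=0$ we get $G^4_{(2)}=t(t-1)(t^2+t-4)$, as in [KMY, §4.5]. With $l=1$ we get

$$G^5_{(2,1)}=t(t+4)(t+2)(t-2)^3(t^4-7t^2+3)^2,$$

as computed directly in [MM, §2.2].

### 3.2 Roots and specialisation

The next proposition refines the reality result of [AP].

**(3.5) Proposition.** *If $x\lessdot z$, then $P_x/P_z=\sum_i a_i/(t-\theta_i)$ with $\theta_i$ real and $a_i>0$. Hence every $P_x$ has only real roots. After the polynomials on an arm are divided by their greatest common divisor, their roots are simple, and the roots of consecutive ones strictly interlace.*

*Proof.* Let $p=|x|$. The Gram matrix of $\Delta^{p+2}_x$ is $tI+X$ with $X$ real and symmetric. Take a real unit vector $b\in\Delta^{p+1}_z$. The functional $\langle b,\pi_e-\rangle$ is given by a non-zero real row vector $\xi$. By (3.3) it is represented, through the form, by the vector $(P_x/\kappa_eP_z)\sigma_eb$. Hence

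$$\xi(tI+X)^{-1}\xi^{T}=\frac{P_x}{\kappa_eP_z}.$$

Diagonalising $X$ gives the partial fraction expansion. The rest follows, because $\gcd(P_x,P_{x+1})$ is constant along an arm by (1.2). $\square$

**(3.6) Proposition.** *Let $\delta\in\mathbb C$ and $P_x(\delta)\ne0$. Then over $\mathbb C$,*

$$
F\Delta(x)\cong\bigoplus_{y\sim x}\Delta(y),\qquad
FL(x)\cong\bigoplus_{y\lessdot x}L(y)\ \oplus\bigoplus_{z\gtrdot x,\ P_z(\delta)\ne0}L(z).
$$

*Proof.* We claim that $P_x\sigma_e$ and $P_z\rho_e$ are defined over $\mathbb R[t]$ for every edge $e=(x\lessdot z)$. They are mates by (3.3), so it is enough to treat the first.

By induction on $|x|$ we may assume the claim for all edges $y\lessdot x$. Then (3) shows that $P_x\sum_e\sigma_e\pi_e$ is defined over $\mathbb R[t]$. The right-hand map in (2) is surjective over $\mathbb R[t]$, so each $P_x\sigma_e$ is defined there too.

The orthogonal decomposition (3) can therefore be specialised at $\delta$. By (3.1) and (3.3), the form on each summand is a multiple of its own form. The multiple is zero exactly for those $z\gtrdot x$ with $P_z(\delta)=0$. Finally, $FL(x)$ is the quotient of $F\Delta(x)$ by the radical of this form. $\square$

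## 4 Semisimplicity of $J_{l,n}$

**(4.1) Theorem.** *Let $k$ be a field of characteristic $\mathsf p\ge0$, let $\delta\in k$, and let $n\ge1$. Then $J_{l,n}(\delta)$ is semisimple if and only if $\min(n,m)!\ne0$ in $k$ and one of the following holds.*

(I) *$\delta\ne0$, and $P_x(\delta)\ne0$ for all $|x|<n$.*

(II) *$\delta=0$, and either $n\in\{1,3\}$, or $n=5$ and $l\ne1$.*

(III) *$\delta=0$, $l\in\{0,2\}$, $n$ is odd, and either $\mathsf p=0$ or $n<2\mathsf p$.*

*Proof.* Put $N=\min(n,m)$. Since $kS_N$ is a quotient of $J_n$, we may assume $N!\ne0$ in $k$. Passing to integral Specht bases multiplies $G^n_x$ by a unit of $\mathbb Z[1/N!]$. All the polynomials in (5) are monic over this ring. So (4) and (5) hold in $k(t)$ up to rank $n$, and $J_n$ is semisimple if and only if every $G^n_x(\delta)$ is non-zero.

*The case $\delta\ne0$.* Only vertices of degree less than $n$ occur in the factors of (5). So (I) is sufficient.

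Conversely, suppose $J_n$ is semisimple. Closing the last strand and dividing by $\delta$ is a $J_{n-1}$-bimodule projection $E:J_n\to J_{n-1}$. Each $a\in J_{n-1}$ satisfies $a=aba$ for some $b\in J_n$, and then $a=aE(b)a$. So $J_{n-1}$ is von Neumann regular, hence semisimple. By induction so is every $J_{n'}$ with $n'\le n$.

Now let $z$ be a wall of least degree, and let $x\lessdot z$. In (5) for $G_x^{|z|+1}$, no denominator vanishes at $\delta$, and $\hat P_z$ occurs as a numerator. So $J_{|z|+1}$ is not semisimple, and $|z|\ge n$.

*The case $\delta=0$.* For even $n$ the form on $\Delta^n_\emptyset$ vanishes, so let $n$ be odd. For $n\ge3$ a zigzag identifies $J_{n-2}$ with $eJ_ne$ for an idempotent $e$. Thus non-semisimplicity passes from $n-2$ to $n$.

Let $\nu_x$ and $g^n_x$ be the orders of vanishing at $t=0$ of $P_x$ and $G^n_x$. Let $H_{xz}=\nu_z-\nu_x$ if $x\lessdot z$, and $H_{xz}=0$ otherwise. By (4), $g^{n+1}=Ag^n+Hw^n$. We have $g^1=0$, and

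$$
g^n=0\quad\Longrightarrow\quad g^{n+2}=(AH+HA)w^n. \tag{6}
$$

Only the $\nu_y$ with $|y|\le n+1$ enter (6). Put $W=\{y:\nu_y=0\}$. Suppose that, in this range, the vertices of $W$ have even degree and all other vertices have $\nu=1$. Then for $x,z$ of odd degree with $|z|\le n$,

$$
(AH+HA)_{xz}=\#\{y\in W: y\lessdot x,\ y\lessdot z\}-\#\{y\in W: y\gtrdot x,\ y\gtrdot z\}. \tag{7}
$$

Call $W$ a *chain* if $W=\{y_0,y_1,\dots\}$, where $|y_i|=2i$ and the upper neighbours of $y_i$ are exactly the lower neighbours of $y_{i+1}$. For a chain, (7) vanishes.

By (1.2), the partitions of size at most $4$ have $\nu=1$, except for $\emptyset$, $(2)$ and $(3,1)$, which have $\nu=0$. These three form a chain. So $g^3=0$, and $g^5=0$ if $m\ge4$. It remains to consider three cases.

If $m=3$, the vertices $(3)+1$ and $(2,1)+1$ lie in $W$, and $\nu_{(1^3)+1}=1$. Then (7) gives $g^5_{(3)}=w^3_{(2,1)}=2$, so $J_5$ is not semisimple.

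If $m\ge5$, the three upper neighbours of $(3,1)$ have $\nu\ge1$, so $g^6_{(3,1)}\ge4+5+6=15$. Since $\nu_{(4,1)}=1$,

$$g^7_{(4,1)}\ge15+\sum_{z\gtrdot(4,1)}(\nu_z-1)w^6_z.$$

For $m=5$ the sum is at least $-4$. For $m\ge6$ it is at least $-w^6_{(4,1,1)}=-10$, because $t$ divides $P_{(5,1)}$ and $P_{(4,2)}$. So $J_7$ is not semisimple.

If $m=2$ or $4$, put $\mu=(2)$ or $(3,1)$ respectively. On an arm $\lambda\ne\mu$, every $P_x$ is divisible by $t$. Up to sign, $P'_x(0)$ is either $P'_\lambda(0)$ or $\sum_{y\lessdot\lambda}P'_y(0)$. This sum is $1$ for $m=2$, and is one of $-\frac23,-\frac43,-1,\frac13$ for $m=4$. So $\nu=1$ on these arms. On the arm of $\mu$, induction gives

$$
P_x(0)=(-1)^i\quad\text{if }|x|=2i,\qquad
P_x\equiv(-1)^{i-1}\,i\,t \pmod{t^2}\quad\text{if }|x|=2i-1.
$$

So $W$ is a chain. Hence $g^n=0$ for all odd $n$ if $\mathsf p=0$, and for all odd $n<2\mathsf p$ otherwise. If $\mathsf p>0$, the vertex $z$ of degree $2\mathsf p-1$ on this arm has $\nu_z>1$. Then (6) gives

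$$g^{2\mathsf p+1}_{z-2}=(\nu_z-1)\,w_z^{2\mathsf p-1}>0. \qquad\square$$

## 5 Decomposition matrices of $J_{l,n}$

We now work over $\mathbb C$. Until (5.13) we assume $\delta\notin\mathcal Z_l$, so that all walls lie on arms. Let $r$ be the least positive integer with $U_{r-1}(\delta)=0$, and put $r=\infty$ if there is none. Since $\delta\ne0$, we have $r\ge3$.

Proposition (3.6) gives $[FL(x)]$ when $x$ is not a wall. We shall find it at the walls, and then compare with (2).

### 5.1 Restriction at a wall

**(5.1) Lemma.** *If $v$ is the first wall on its arm, the walls on that arm are $v,v+r,v+2r,\dots$. For $r=\infty$ this means $v$ alone.*

*Proof.* No $y\lessdot v$ is a wall. By (3.5), each $P_y/P_v$ has a simple pole at $\delta$ with positive residue. So $P_{v+1}(\delta)=-\sum_{y\lessdot v}P_y(\delta)\ne0$. Now $P_{v+j}(\delta)=U_{j-1}(\delta)P_{v+1}(\delta)$. $\square$

**(5.2)** Let $\mathsf R^0$ be the graph left after deleting from each arm its first wall, if any, and all later vertices. By (3.6), $F$ preserves the span of the classes $[x]$ with $x\in\mathsf R^0$. It acts there as the adjacency operator $A^0$ of $\mathsf R^0$.

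The module $\Delta(\emptyset)=\mathcal J(-,0)$ is projective, and $F$ preserves projectives. By (3.6), $\Delta(x)$ is therefore projective whenever $x$ lies in $\mathsf R^0$ or is a first wall. For such $x$,

$$[\Delta(y):L(x)]=\dim\operatorname{Hom}(\Delta(x),\Delta(y)^*),$$

which is $1$ if $y=x$ and $0$ otherwise.

The next lemma is modelled on the familiar structure of a simple module translated out of a wall in Lie theory.

**(5.3) Lemma.** *Let $N\cong N^*$ be finitely generated, with every simple quotient isomorphic to $L(z)$. Let $N'\subseteq N$ be a non-zero image of a finite direct sum of modules $\Delta(y)$ with $|y|<|z|$. Suppose that $Y=N/N'$ is a quotient of $\Delta(z)$. Then*

$$[N]=[Y]+[Y']+[M],$$

*where $Y'$ is a non-zero quotient of $Y$, and $M$ is a direct sum of modules $L(y)$ with $|y|<|z|$.*

*Proof.* Every map $N\to L(z)$ kills $N'$. So $Y\ne0$, and $N$ has a unique maximal submodule. By duality, any two non-zero submodules of $N$ have non-zero intersection.

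Let $M$ be the image of $N'\to N\cong N^*\to N'^*$. It has the stated form by (2.3)(b). The kernel is $N'\cap Y^*$, which is non-zero. Take $Y'$ to be its dual. $\square$

The following lemma shows that $Y$ is close to simple. Write $\operatorname{low}M$ for the least degree in which $M$ is non-zero.

**(5.4) Lemma.** *Let $\Psi$ be an exact self-adjoint functor on modules, and let $h\ge1$. Suppose that $\operatorname{low}\Psi M=\operatorname{low}M-h$ whenever $\operatorname{low}M\ge h$. Let $x_i=v+ih$ lie on an arm. Suppose that for $1\le i<s$ we have $\Psi L(x_i)\cong L(x_{i-1})\oplus L(x_{i+1})$, and an exact sequence*

$$0\to\Delta(x_{i-1})\to\Psi\Delta(x_i)\to\Delta(x_{i+1})\to0 .$$

*If $Y\ne0$ is a quotient of both $\Psi L(x_0)$ and $\Delta(x_1)$, then $\operatorname{rad}Y$ vanishes in degrees $\le|v|+(2s-1)h$.*

*Proof.* Suppose $\operatorname{rad}Y\ne0$, and let $b=\operatorname{low}\operatorname{rad}Y$. Put $Y_0=L(x_0)$ and $Y_1=Y$. For $1\le i\le s$ we construct a non-zero quotient $Y_i$ of $\Delta(x_i)$, with a surjection $\Psi Y_{i-1}\to Y_i$, such that

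$$\operatorname{low}\operatorname{rad}Y_i=b-(i-1)h.$$

Suppose this is done for some $i<s$. The mate $Y_{i-1}\to\Psi Y_i$ is non-zero, so it is non-zero in degree $|x_{i-1}|$. In that degree $\Psi Y_i$ is a quotient of a simple Specht module. So the image of the mate is the image of $\Delta(x_{i-1})\subset\Psi\Delta(x_i)$. The cokernel $Y_{i+1}$ is therefore a quotient of $\Delta(x_{i+1})$, and

$$[Y_{i+1}]=[x_{i+1}]+[\Psi\operatorname{rad}Y_i]-\xi,\qquad 0\le\xi\le[\operatorname{rad}Y_{i-1}].$$

The class $\xi$ lies in degrees at least $b-(i-2)h$. This exceeds $b-ih$. It also exceeds $|x_{i+1}|$, because $b-(i-1)h>|x_i|$. So $Y_{i+1}\ne0$, and its radical has lowest degree $b-ih$.

At $i=s$ we obtain $b-(s-1)h>|v|+sh$. $\square$

**(5.5) Proposition.** *For every wall $v$,*

$$[FL(v)]=\sum_{y\lessdot v}[y]+2[v+1]+\xi_v,$$

*where $\xi_v$ lies in degrees $\ge|v|+2r-1$. In particular $\xi_v=0$ if $r=\infty$.*

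*Proof.* The module $N=FL(v)$ is a self-dual quotient of $F\Delta(v)$. Each $y\lessdot v$ is not a wall, so (3.6) gives

$$\operatorname{Hom}(N,L(y))=\operatorname{Hom}(L(v),FL(y))=0.$$

By (2), the only simple quotient of $N$ is thus $L(v+1)$.

Apply (5.3), with $N'$ the image of $\bigoplus_{y\lessdot v}\Delta(y)$. Comparing in degree $|v|-1$ gives $[M]=\sum_{y\lessdot v}[y]$.

By (3.6), Lemma (5.4) applies with $\Psi=F$, $h=1$ and any finite $s\le r-1$. So $\operatorname{rad}Y$ vanishes in degrees $\le|v|+2r-3$, and by parity also in the next degree. $\square$

### 5.2 The root of unity case

In this subsection $r<\infty$. We find $\xi_v$ by repeating the argument above, with a Frobenius twist in place of $F$.

**(5.6)** We use the following facts about finite-dimensional modules for quantum $SL_2$, in Lusztig's form, at the root of unity with loop value $\delta$. See [Os, §2] and [BBM, §1.5].

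- The category $\mathcal T$ of tilting modules is the additive Karoubi envelope of the TL category.
- The bounded homotopy category of $\mathcal T$ is monoidally equivalent to the bounded derived category of all finite-dimensional modules.
- Let $V_j$ be the simple module of highest weight $j$. Then $V_{r-1}$ and $V_{2r-1}\cong V_{r-1}\otimes V_r\cong V_r\otimes V_{r-1}$ are self-dual tilting modules.
- The Frobenius twist $V_r$ is self-dual, with loop value $d=\pm2$.
- The classes of $V_{r-1}$ and $V_r$ are $U_{r-1}([V_1])$ and $C_r([V_1])$.

By (2.4), $\mathcal T$ acts on $\mathcal J$-modules by exact functors. Let $\Sigma$ and $\Theta$ be the functors given by $V_{r-1}$ and $V_{2r-1}$. They are self-adjoint direct summands of $F^{r-1}$ and $F^{2r-1}$, and they preserve self-duality.

A tilting complex representing $V_r$ gives a self-adjoint functor $\Phi$ on the bounded derived category of $\mathcal J$-modules. It satisfies

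$$\Sigma\Phi\cong\Phi\Sigma\cong\Theta .$$

Mates and partial traces are defined for $\Phi$ as in (2.4), with $\operatorname{ptr}(1)=d$. On classes, $\Sigma$ acts as $U_{r-1}(F)$ and $\Phi$ acts as $C_r(F)$.

We call $(l,\delta)=(0,1)$ the *special case*.

**(5.7) Lemma.** *In the special case, $\Sigma L(y)=0$ for all $y\in\mathsf R^0$. Otherwise $\Sigma$ kills no non-zero module, and $\Phi$ restricts to an exact functor on modules.*

*Proof.* In the special case $r=3$ and $\mathsf R^0$ is a single edge, so $U_2(A^0)=0$.

Now exclude that case, and suppose that $\Sigma M=0$ with $M_n\ne0$. Then $L(\emptyset)$ is a composition factor of $F^nM$. So each $L(y)$ with $y\in\mathsf R^0$ is a factor of some $F^jM$, and is killed by $\Sigma$. Hence $U_{r-1}(A^0)=0$. The graph $\mathsf R^0$ is then finite, of norm less than $2$, and so is a Dynkin diagram.

Note that $\delta\ne0,\pm2$. If $m\ge3$ then $P_{(2,1)}(\delta)=\delta(\delta^2-4)/3\ne0$. So $\mathsf R^0$ contains the cycle $(1),(2),(2,1),(1^2)$, a contradiction.

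If $m=2$ then $\delta\ne1$, and $\mathsf R^0$ has three legs meeting at $(1)$. For it to be Dynkin, both arms must have a wall, and one of these walls must have degree $3$ or $4$. The polynomials $2P_x$ in these degrees are

$$t(t^2+t-4),\quad t(t-2)(t+1),\quad t^4+t^3-5t^2-t+2,\quad t(t^3-t^2-3t+1).$$

Each non-linear factor shown is irreducible over $\mathbb Q$ and has a root outside $[-2,2]$. All conjugates of $\delta$ lie in $(-2,2)$, so $\delta=-1$. But then the values $P_x(\delta)$ on the arm of $(2)$ repeat the pattern $-1,2,-1$, and that arm has no wall. This is again a contradiction.

Finally, $\Sigma H^i(\Phi M)=H^i(\Theta M)=0$ for $i\ne0$. So $\Phi M$ is a module for every module $M$. $\square$

Fix a first wall $v$, and put $v_a=v+ar$ and $L_a=L(v_a)$. By (3.6),

$$
U_j(F)[v_a+r-1]=[v_a+r-1-j]\qquad(0\le j\le r-1). \tag{8}
$$

In particular $L_a\cong\Sigma L(v_a+r-1)$. So $\Phi L_a\cong\Theta L(v_a+r-1)$ is a self-dual module. Using (8), the identity $C_r=tU_{r-1}-2U_{r-2}$, and (5.5), we get

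$$
[\Phi L_a]=U_{r-1}(F)\Big(\sum_{y\lessdot v_a}[y]+\xi_{v_a}\Big). \tag{9}
$$

The first summand of (9) lies in degrees below $|v_{a+1}|$, and the second in degrees at least $|v_{a+1}|$.

**(5.8) Lemma.** *For $a\ge1$ we have $\Phi L_a\cong L_{a-1}\oplus L_{a+1}$. The part of $[\Phi L_0]$ in degrees $\ge|v_1|$ is $[v_1]$ in the special case, and $2[v_1]$ otherwise.*

*Proof. Step 1: standard filtrations.* Repeated use of (3.6) shows that $\Delta(v_a)$ is a direct summand of $F^{r-1}\Delta(v_a+r-1)$. It is the submodule generated by the lowest degree. The summand $\Sigma\Delta(v_a+r-1)$ contains all of that degree, since $U_{r-1}$ is monic. So $\Delta(v_a)$ is a summand of $\Sigma\Delta(v_a+r-1)$.

Thus $\Phi\Delta(v_a)$ is a summand of $\Theta\Delta(v_a+r-1)$, and is a $\Delta$-filtered module by (2.3)(c). Its factors are given by $C_r(A)v_a$. For $a=0$ they are $\Delta(v_1)$ and standard modules of lower degree. For $a\ge1$ we get

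$$
0\to\Delta(v_{a-1})\to\Phi\Delta(v_a)\to\Delta(v_{a+1})\to0. \tag{10}
$$

Let $Q$ be the cokernel of $\Phi\Delta(v_a)\to\Phi L_a$. Exactness of $\Sigma$ and $\Theta$ gives $\Sigma Q=0$, and hence $\Theta Q=0$. Then

$$\operatorname{Hom}(\Phi L_a,Q)=\operatorname{Hom}(L(v_a+r-1),\Theta Q)=0.$$

So $Q=0$, and $\Phi L_a$ is a quotient of $\Phi\Delta(v_a)$.

*Step 2: the head of $\Phi L_0$.* This module is non-zero, because $d\ne0$. By (9), its composition factors of degree below $|v_1|$ lie in $\mathsf R^0$. For $y\in\mathsf R^0$, (5.2) gives

$$\operatorname{Hom}(\Phi L_0,L(y))=\operatorname{Hom}(L(v+r-1),\Theta L(y))=0.$$

By Step 1, $\Phi L_0$ therefore has simple head $L_1$. By self-duality it has simple socle $L_1$. Choose non-zero maps $\pi:\Phi L_0\to L_1$ and $\sigma:L_1\to\Phi L_0$.

In the special case, (9) and (5.7) show that $\Phi L_0$ vanishes below degree $|v_1|$. It is then a self-dual quotient of $\Delta(v_1)$, so it equals $L_1$, and we take $\sigma=\pi^{-1}$. Otherwise it has a composition factor in $\mathsf R^0$. It is then indecomposable and not simple, so $\pi\sigma=0$.

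*Step 3: induction on $a$.* Suppose we have non-zero maps $\pi:\Phi L_a\to L_{a+1}$ and $\sigma:L_{a+1}\to\Phi L_a$ such that the scalars

$$\alpha=\pi\sigma,\qquad\beta=\operatorname{ptr}(\sigma\pi)=\sigma^\vee\pi^\vee$$

satisfy $|\alpha|\le|\beta|$. Step 2 provides these for $a=0$, with either $\alpha=0$ or $(\alpha,\beta)=(1,d)$.

The map $\pi^\vee:L_a\to\Phi L_{a+1}$ is injective and $\sigma^\vee$ is surjective. By (10), $L_a$ occurs only once in $\Phi L_{a+1}$. So $\beta\ne0$ and $\Phi L_{a+1}=L_a\oplus Z$. Here $Z$ is a self-dual quotient of $\Delta(v_{a+2})$, so it is $0$ or $L_{a+2}$.

The projection onto $L_a$ is $\beta^{-1}\pi^\vee\sigma^\vee$, and its partial trace is $\alpha/\beta$ by (1). The projection onto $Z$ thus has partial trace $d-\alpha/\beta$, of modulus at least $1$. Hence $Z\cong L_{a+2}$. Its projection and inclusion have $\alpha'=1$ and $\beta'=d-\alpha/\beta$, so the induction continues.

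*Step 4: the remaining factors of $\Phi L_0$.* Suppose we are not in the special case. Let $N'\subset N=\Phi L_0$ be the sum of the images of all maps from the projective modules $\Delta(y)$ with $y\in\mathsf R^0$ and $|y|<|v_1|$. By Step 2, $N'\ne0$, and $Y=N/N'$ vanishes below degree $|v_1|$. So $Y$ is a quotient of $\Delta(v_1)$, and (5.3) applies.

The functor $\Phi$ is exact by (5.7). It lowers the least degree by $r$, since $C_r$ is monic of degree $r$. By (10) and Step 3, Lemma (5.4) applies with $\Psi=\Phi$, $h=r$ and every $s$. Hence $Y=Y'=L_1$. $\square$

**(5.9) Proposition.** *We have $\xi_{v_a}=c_a[v_a+2r-1]$. Here $c_a=1$ for $a\ge1$, while $c_0=1$ in the special case and $c_0=2$ otherwise.*

*Proof.* By (8), (9) and (5.8), the operator $U_{r-1}(F)$ sends both sides to $c_a[v_{a+1}]$. For $|x|\ge m+r-1$ it sends $[x]$ to $[x-r+1]$ plus terms of higher degree. It is therefore injective on classes lying in degrees $\ge m+r-1$. $\square$

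### 5.3 The decomposition numbers

If $r=\infty$, put $T_j=C_j$. If $r<\infty$, write $j=ar+b$ with $0\le b<r$, and put

$$
T_j=\begin{cases}C_{ar}\,C_b&\text{if }(l,\delta)\ne(0,1),\\ U_a(C_r)\,C_b&\text{if }(l,\delta)=(0,1).\end{cases}
$$

**(5.10) Theorem.** *Let $l\ge0$ and $\delta\in\mathbb C\setminus\mathcal Z_l$. The columns $D_x=\sum_y[\Delta(y):L(x)]\,y$ of the decomposition matrix are*

$$
D_x=x\quad(x\in\mathsf R^0),\qquad\qquad D_{v+j}=T_j(A)\,v\quad(v\text{ a first wall},\ j\ge0).
$$

*The decomposition matrix of $J_{l,n}(\delta)$ is the submatrix on the vertices of degrees $n,n-2,\dots$.*

*Proof.* The cases $x\in\mathsf R^0$ and $j=0$ are in (5.2). Comparing the multiplicities of $L(x)$ in the sequences (2) gives

$$AD_x=\sum_{x'}[FL(x'):L(x)]\,D_{x'}.$$

Write $D_j=D_{v+j}$, and take $a=0$, $b=j$ if $r=\infty$. By (3.6), (5.5) and (5.9),

$$
AD_j=D_{j+1}+\begin{cases}
0&b=0,\\
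2D_{j-1}&b=1,\\
D_{j-1}&1<b<r-1,\\
D_{j-1}+c_{a-1}D_{(a-1)r}&b=r-1,
\end{cases}
$$

where the term containing $c_{a-1}$ is omitted for $a=0$. This determines every $D_j$ from $D_0=v$.

The $T_j$ satisfy the same recursion, with $t$ in place of $A$. Indeed $tC_0=C_1$, $tC_1=C_2+2C_0$, and $tC_b=C_{b+1}+C_{b-1}$ for $b\ge2$. For the last case we also use $T_r=C_r$ and

$$C_rT_{ar}=T_{(a+1)r}+c_{a-1}T_{(a-1)r}\qquad(a\ge1). \qquad\square$$

**(5.11) Example.** Take $l=0$ and $\delta=(-1\pm\sqrt{17})/2$, the values found in [KMY, §4.5]. Then $r=\infty$, and $v=(3,(2))$ is a wall. Write $p^+=(p,(2))$ and $p^-=(p,(1^2))$. Then

$$
\begin{aligned}
D_{4^+}&=4^++2^+, & D_{5^+}&=5^++(1),\\
D_{6^+}&=6^++2^-+\emptyset, & D_{7^+}&=7^++3^-+(1).
\end{aligned}
$$

The first entry greater than $1$ in these columns is $[\Delta((1)):L(11^+)]=2$.

**(5.12) Corollary.** *There is a number $\zeta>1$, depending only on $l$, with the following property. Let $\delta\notin\mathcal Z_l$, let $v$ be a first wall, and let $y$ be any vertex. Then there is $c>0$ such that*

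$$[\Delta(y):L(v+j)]\ge c\,\zeta^j$$

*for all large $j\equiv|y|-|v|\pmod 2$. In particular, if there is a wall, any two labels whose degrees have the same parity lie in one block of $J_{l,n}(\delta)$ for all large $n$ of that parity.*

*Proof.* On $\ell^2(\mathsf R)$, the operator $A$ is a finite-rank perturbation of a sum of half-line adjacency operators. Its spectrum outside $[-2,2]$ thus consists of finitely many eigenvalues.

The graph $\mathsf R$ properly contains $\tilde E_7$, so $\theta=\|A\|>2$. Write $\theta=\zeta+\zeta^{-1}$ with $\zeta>1$. By Perron–Frobenius, $\theta$ is a simple eigenvalue with a positive unit eigenvector $\phi$. Since $\mathsf R$ is bipartite, $-\theta$ is simple too, with eigenvector $((-1)^{|x|}\phi_x)_x$.

Now $T_j(z+z^{-1})$ is a sum of distinct powers $z^i$ with $|i|\le j$ and $i\equiv j \pmod 2$, one of which is $z^j$. For $j$ of the stated parity, the spectral theorem gives

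$$\langle y,T_j(A)v\rangle=2\phi_y\phi_v\,T_j(\theta)+O(j\zeta_1^{\,j})$$

for some $\zeta_1<\zeta$. Finally $T_j(\theta)\ge\zeta^j$. $\square$

Since $\mathcal Z_0=\{0\}$, the following proposition completes the case $l=0$.

**(5.13) Proposition.** *Let $l\in\{0,2\}$ and $\delta=0$. Let $W=\{y_0,y_1,\dots\}$ be the chain in the proof of (4.1). Then $[\Delta(y_i)]=[y_i]+[y_{i+1}]$, and all other standard modules are simple.*

*Proof.* For odd $n$ we showed that $g^n=0$. So $g^{n+1}=Hw^n$ vanishes outside $W$, and $\Delta(x)$ is simple for $x\notin W$. By (3.6) and the chain property,

$$F[\operatorname{rad}\Delta(y_i)]=\sum_{z\gtrdot y_i}[z]=F[y_{i+1}].$$

This class lies in the single degree $2i+1$. Let $L(x)$ be a composition factor of the radical, so that $|x|>2i$. If $x\notin W$, then $F[x]$ involves two degrees, which is impossible. If $x=y_j$, then $F[x]$ is non-zero in degree $2j-1$. So the only factor is $L(y_{i+1})$, and it occurs once. $\square$

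## 6 Discussion

Theorems (3.4) and (4.1) hold for every value of the parameter. One would like the decomposition matrices for every $\delta\in\mathbb C$ as well, and we obtain this only for $l=0$. For each $l\ge1$, the values $\delta\in\mathcal Z_l$ remain open, apart from the case in (5.13). There are at most $3l+1$ of them, independently of $n$.

At these values some wall has degree less than $m$. Proposition (3.6) still holds, so only the classes $[FL(v)]$ at the walls are missing. However, Lemma (5.4) depends on an unbranched chain of vertices above the wall, and the graph branches above a wall of degree less than $m$. A solution for these values must also contain the decomposition matrix of the Brauer algebra $J_{l,m}(\delta)$, and so has to combine the combinatorics of [Ma2] with the recursion along the arms.
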